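\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Compl}{{\mathbb C}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lw}{L^3_{\rm weak}}
\newcommand{\Lo}{L^{3/2,1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Dispersive Decay by Compactness]{A compactness proof of dispersive decay
in three dimensions with eigenvalues at zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goldberg's $L^1\to L^\infty$ estimate for
$H=-\Delta+V$ in $\R^3$, where $V$ is complex, $H$ has no resonances, and the
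generalized eigenspace at zero is a finite-dimensional subspace of $L^1$.
All energies are treated together, by one compactness argument for bounded
solutions of the wave equation. No resolvent expansion, high-energy estimate,
or Wiener inversion theorem is needed. The proof applies to potentials in the
scale-invariant space $L^{3/2,1}(\R^3)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A solution of the free Schr\"odinger equation spreads out over time, and its
amplitude falls accordingly. In $\R^3$ the rate can be read from the kernel
$(4\pi it)^{-3/2}e^{i|x-y|^2/4t}$ of the propagator, which gives
\begin{equation*}
\|e^{it\Delta}f\|_\infty\le(4\pi|t|)^{-3/2}\|f\|_1 .
\end{equation*}
We are concerned with the same inequality for $H=-\Delta+V$, where $V$ may be
large and complex. Bound states violate it and have to be projected out.
For an eigenvalue at zero this remedy usually fails, since the remaining part
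of the solution may decay only like $|t|^{-1/2}$. Goldberg~\cite{Go10} proved
that it succeeds if the generalized eigenfunctions at zero are integrable.
Our purpose is to give a simpler proof of his theorem.

We take $V$ in the Lorentz space $\Lo(\R^3)$, whose dual is $\Lw(\R^3)$.
This includes the classes $L^p\cap L^q$, $p<\frac32<q$, considered
in~\cite{Go10}. The spectral hypotheses are the ones used there.
For $\re\kappa\ge0$ let $G_\kappa$ be convolution with
$e^{-\kappa|x|}/(4\pi|x|)$, the Green's function of $-\Delta+\kappa^2$.
A {\em resonance} is a solution $\psi\in\Lw\setminus L^2$ of
$\psi+G_\kappa V\psi=0$ with $\kappa\in i\R$. The generalized eigenspace at
zero is the increasing union $X=\bigcup_kX_k$, where
\begin{equation*}
X_0=\{0\},\qquad X_{k+1}=\{\psi\in\Lw(\R^3):(-\Delta+V)\psi\in X_k\}
\end{equation*}
and derivatives are taken in the sense of distributions.

Throughout the paper $\la f,g\ra=\int fg\,dx$ is the {\em bilinear} pairing,
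and the words ``orthogonal'' and ``symmetric'' refer to it. Let $P_0(H)$ be
the projection onto $X$ along $X^\perp$. (Its Hilbert space adjoint has range
$\overline X$, as required in~\cite{Go10}.) For an eigenvalue
$z\notin[0,\infty)$ let $P_z(H)$ be the Riesz projection. The sum of all these
projections is denoted by $P_{pp}(H)$.

\begin{theorem} \label{thm:dispersive}
Suppose that $V\in\Lo(\R^3)$ is complex-valued, that $H=-\Delta+V$ has no
resonances, and that $X$ is a finite-dimensional subspace of $L^1(\R^3)$.
Then $P_{pp}(H)$ is a well-defined projection of finite rank, and for all
$t\ne0$
\begin{equation} \label{eq:dispersive}
\big\|e^{-itH}(I-P_{pp}(H))f\big\|_\infty\les|t|^{-3/2}\|f\|_1 .
\end{equation}
\end{theorem}

As usual, \eqref{eq:dispersive} is proved for $f\in L^1\cap L^2$ and extends
to $L^1$ by continuity.

When zero is neither an eigenvalue nor a resonance, the estimate goes back to
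Journ\'e, Soffer, and Sogge~\cite{JoSoSo91}. Rodnianski and
Schlag~\cite{RoSc04} treated small rough potentials, and Goldberg~\cite{Go06}
large ones in $L^p\cap L^q$. Beceanu and Goldberg~\cite{BeGo12} streamlined the
argument, and reached a scale-invariant class, by means of an operator-valued
Wiener theorem. The slower decay caused by obstructions at zero was analyzed
in \cite{JeKa79}, \cite{ErSc04}, and~\cite{Ya05}.

The proof in~\cite{Go10} takes the high and intermediate energies
from~\cite{Go06}. Near zero it constructs a self-dual Jordan basis of $X$ and
computes the singular part of the resolvent in that basis.
Beceanu~\cite{Be16} recovers the estimate for real $V$ with
$\la x\ra^4V\in\Lo$, from a threshold expansion carried out in Wiener
algebras. These proofs, like that of the Wiener theorem in~\cite{BeGo12},
divide the energy axis into pieces, sum a local Neumann series on each, and
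need a decay estimate for the free resolvent on the unbounded piece.

We replace all of those steps by one observation. The estimate follows from
an {\it a priori} supremum bound for solutions of the wave equation that are
orthogonal to the bound states. If that bound failed, a limit of time
translates would be a nonzero bounded solution of the homogeneous equation on
$(-\infty,0]\times\R^3$. The limit would still be orthogonal to the bound
states, {\em because they are integrable}. On the space of such solutions the
time derivative is a bounded operator, so its spectrum is nonempty. This
produces a bound state orthogonal to all bound states, which is impossible.

Several ingredients have earlier sources. The reduction to an integrability
statement in the variable dual to $\kappa$ is that of \cite{RoSc04}
and~\cite{Go06}, and its connection with the wave equation is developed
in~\cite{BeGo14}. The regularizing effect of iterating $VG_\kappa$ is used in
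\cite{Go06} and~\cite{BeGo12}, where it is obtained from resolvent bounds.
Deducing an estimate from uniqueness for limits of translates is Favard's
method of limit operators (see~\cite{ChLi11}). Lemma~\ref{lem:modes} is a
relative of Beurling's theorem~\cite{Be45} that the translates of a nonzero
bounded, uniformly continuous function generate an exponential. No result of
these works is assumed below.

Section~\ref{sec:reduction} lists the standard facts about $H$ that we quote,
and reduces Theorem~\ref{thm:dispersive} to a formula for the resolvent.
Section~\ref{sec:resolvents} records the regularity of eigenfunctions, and
Section~\ref{sec:duality} constructs the projections. The compactness argument
is in Section~\ref{sec:wave}, and the resolvent formula is derived from it in
Section~\ref{sec:proof}. The hypotheses of Theorem~\ref{thm:dispersive} are in
force from now on, and implicit constants may depend on $V$.

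\section{Reduction to a Resolvent Formula} \label{sec:reduction}

Since $V\in L^{3/2}$, multiplication by $V$ is compact from $W^{1,2}$ to
$W^{-1,2}$. The operator $H$ is the form sum, with domain
$D(H)=\{\psi\in W^{1,2}:(-\Delta+V)\psi\in L^2\}$. It is symmetric for the
bilinear pairing. We quote three facts, valid for every complex
$V\in L^{3/2}(\R^3)$.
\begin{enumerate}
\item[(F1)] The spectrum of $H$ in $\Compl\setminus[0,\infty)$ has no
accumulation point in that set, and consists of eigenvalues whose Riesz
projections have finite rank. For every other $z\notin[0,\infty)$, the map
$H-z:W^{1,2}\to W^{-1,2}$ is an isomorphism. This is the analytic Fredholm
theorem \cite[Theorem~VI.14]{ReSi1}.
\item[(F2)] The operator $-iH$ generates a strongly continuous group on $L^2$.
Indeed, $-\Delta+V$ is similar to $-\Delta$ when $\|V\|_{3/2}$ is
small~\cite{Ka66}, and the general case is a bounded perturbation of this one.
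\item[(F3)] $H$ has no positive eigenvalues \cite{IoJe03}. See
\cite[Section~1]{FrSi17} concerning complex potentials.
\end{enumerate}

Call $\kappa$ {\em regular} if $\re\kappa>0$ and $-\kappa^2$ is not an
eigenvalue. In that case $R_\kappa=(H+\kappa^2)^{-1}$ is a symmetric map from
$W^{-1,2}$ to $W^{1,2}\subset L^3$. In particular $VR_\kappa f\in L^1$ for
$f\in L^2$. We abbreviate
\begin{equation*}
P=P_{pp}(H),\qquad Q=I-P,\qquad Y=\operatorname{ran}P,\qquad
\Omega=(-\infty,0]\times\R^3 .
\end{equation*}
The rest of the paper, after this section, is devoted to the following
statement.

\begin{theorem} \label{thm:goal}
$P$ is a symmetric finite-rank projection which commutes with the resolvent of
$H$, and $Y\subset L^1\cap L^\infty$. For each $f\in L^1\cap L^2$ orthogonal to
$Y$ there is a complex measure $\mu_f$ on $\Omega$, of total variation
$\|\mu_f\|\les\|f\|_1$, such that
\begin{equation} \label{eq:goal}
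\la w,\,f-VR_\kappa f\ra=\int_\Omega e^{\kappa s}w(x)\,d\mu_f(s,x)
\end{equation}
for every regular $\kappa$ and every bounded Borel function $w$ on $\R^3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dispersive}]
Let $f,g\in L^1\cap L^2$ be orthogonal to $Y$, and let $\kappa$ be regular.
We have $R_\kappa f=G_\kappa(f-VR_\kappa f)$, and likewise for $g$. The kernel
of $G_\kappa^2$ is $e^{-\kappa|x-y|}/(8\pi\kappa)$. Applying~\eqref{eq:goal} in
each variable gives
\begin{equation} \label{eq:square}
\la R_\kappa^2f,g\ra=\la R_\kappa f,R_\kappa g\ra
=\iint\frac{e^{-\kappa r}}{8\pi\kappa}\,d\mu_f(s,x)\,d\mu_g(s',y),
\end{equation}
where $r=|x-y|-s-s'\ge0$.

For large $a>0$ take $\kappa=e^{-i\pi/4}\sqrt a$, so that $\kappa^2=-ia$.
By (F2) this value is regular, and
\begin{equation*}
\int_0^\infty e^{-at}\,t\,e^{-itH}\,dt=(a+iH)^{-2}=-R_\kappa^2 .
\end{equation*}
The identity
$\int_0^\infty t^{-1/2}e^{-at-b^2/4t}\,dt=\sqrt{\pi/a}\,e^{-b\sqrt a}$, valid
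for $|\arg b|\le\pi/4$, yields for $b=e^{-i\pi/4}r$
\begin{equation*}
\int_0^\infty e^{-at}\,t\,(4\pi it)^{-3/2}e^{ir^2/4t}\,dt
=-\frac{e^{-\kappa r}}{8\pi\kappa}.
\end{equation*}
By~\eqref{eq:square} and Fubini's theorem, the two sides of
\begin{equation} \label{eq:propagator}
\la e^{-itH}f,g\ra
=(4\pi it)^{-3/2}\iint e^{ir^2/4t}\,d\mu_f(s,x)\,d\mu_g(s',y)
\end{equation}
therefore have the same Laplace transform after multiplication by $t$. Both
sides are continuous for $t>0$, so they are equal. Negative times are handled
by replacing $i$ with $-i$. Hence
$|\la e^{-itH}f,g\ra|\les|t|^{-3/2}\|f\|_1\|g\|_1$.

For arbitrary $f,g\in L^1\cap L^2$ we have
$\la e^{-itH}Qf,g\ra=\la e^{-itH}Qf,Qg\ra$. The functions $Qf$ and $Qg$ are
orthogonal to $Y$, and $Q$ is bounded on $L^1$. This
proves~\eqref{eq:dispersive}.
\end{proof}

\section{Regularity of Eigenfunctions} \label{sec:resolvents}

Write $C_c$ for the continuous functions of compact support, which are dense
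in $\Lo$, and $C_0$ for the continuous functions vanishing at infinity.
For $\re\kappa\ge0$ the kernel of $G_\kappa$ belongs to $\Lw$, so each map in
the chains
\begin{equation} \label{eq:mapping}
\Lw\xrightarrow{\ V\ }L^1\xrightarrow{\ G_\kappa\ }\Lw,\qquad\qquad
L^\infty\xrightarrow{\ V\ }\Lo\xrightarrow{\ G_\kappa\ }C_0
\end{equation}
is bounded. Thus $G_\kappa V$ has norm at most $C\|V\|_{\Lo}$ on both $\Lw$
and $L^\infty$, with $C$ absolute. The splitting in the next proof is the one
used in~\cite{Be16}.

\begin{proposition} \label{prop:bootstrap}
Let $\re\kappa\ge0$ and $h\in\Lw\cap L^\infty$. A solution of
$\psi+G_\kappa V\psi=h$ that lies in one of the spaces $\Lw$, $L^\infty$ lies
in both.
\end{proposition}

\begin{proof}
Write $V=V_1+V_2$, where $V_1\in C_c$ and $G_\kappa V_2$ has norm less than
$1$ on both spaces. The function $V_1\psi$ is in $L^2$ and has compact support,
so it belongs to $L^1\cap\Lo$. By~\eqref{eq:mapping}, $h-G_\kappa V_1\psi$
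belongs to both spaces. So does
$\psi=\sum_{n\ge0}(-G_\kappa V_2)^n(h-G_\kappa V_1\psi)$.
\end{proof}

\begin{corollary} \label{cor:regularity}
Let $\re\kappa>0$ and $\psi\in\Lw$, and suppose that
$F=(-\Delta+V+\kappa^2)\psi$ belongs to $L^2$ or to $\Lo$. Then
$\psi+G_\kappa V\psi=G_\kappa F$ and $\psi\in C_0$. Moreover $\psi\in L^1$ if
$F\in L^1$, and $\psi\in D(H)$ if $F\in L^2$.
\end{corollary}

\begin{proof}
The equation holds because $G_\kappa$ inverts $-\Delta+\kappa^2$ on tempered
distributions. The kernel of $G_\kappa$ is in $L^1\cap L^2\cap\Lw$, so
$G_\kappa F\in L^2\cap C_0$. Proposition~\ref{prop:bootstrap} shows that $\psi$
is bounded, and hence $V\psi\in L^1\cap\Lo\subset L^{6/5}\subset W^{-1,2}$.
Each remaining assertion now follows from $\psi=G_\kappa(F-V\psi)$.
\end{proof}

Since $X\subset L^1\cap\Lw\subset L^2$ is invariant under $-\Delta+V$, the
corollary with $\kappa=1$ gives $X\subset D(H)\cap L^1\cap L^\infty$. The
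generalized eigenfunctions at an eigenvalue $-\kappa^2$, $\re\kappa>0$, are
also in $L^1\cap L^\infty$, by the corollary and induction on the power of
$H+\kappa^2$ that annihilates them.

\begin{proposition} \label{prop:kernel}
For $\re\kappa\ge0$ let $N_\kappa=\{\psi\in L^\infty:\psi+G_\kappa V\psi=0\}$.
Then $N_0\subset X_1$, $N_\kappa=\{0\}$ for $\kappa\in i\R\setminus\{0\}$, and
$N_\kappa=\ker(H+\kappa^2)$ for $\re\kappa>0$.
\end{proposition}

\begin{proof}
Each $\psi\in N_\kappa$ lies in $\Lw$ by Proposition~\ref{prop:bootstrap}, and
solves $(-\Delta+V+\kappa^2)\psi=0$. This settles the case $\kappa=0$. If
$\re\kappa>0$, Corollary~\ref{cor:regularity} with $F=0$ gives both inclusions.
If $\kappa\in i\R\setminus\{0\}$, then $\psi\in L^2$ because there are no
resonances. The corollary, applied to $(-\Delta+V+1)\psi\in L^2$, puts $\psi$
in $D(H)$, and (F3) forces $\psi=0$.
\end{proof}

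\section{Duality on $X$} \label{sec:duality}

The existence of $P_0(H)$ is equivalent to the next lemma. The use of the
Fredholm alternative follows~\cite{Go10}, but a dimension count takes the
place of the Jordan basis.

\begin{lemma} \label{lem:duality}
$X\cap X^\perp=\{0\}$.
\end{lemma}

\begin{proof}
The operator $G_0V$ is compact on $L^\infty$. For $V\in C_c$ it maps the unit
ball to a family that is uniformly Lipschitz and decays uniformly at infinity,
and the general case follows by approximation. It is the Banach space adjoint
of $VG_0:L^1\to L^1$. By the Fredholm alternative, the range of $I+VG_0$
consists of the $L^1$ functions orthogonal to $N_0$.

Suppose $\psi\in X$ is orthogonal to $X_1\supset N_0$. Then $\psi=g+VG_0g$ for
some $g\in L^1$. The function $\phi=G_0g\in\Lw$ solves
$(-\Delta+V)\phi=\psi$, so $\phi\in X$ and $\psi\in HX$.

We have shown that the map $\psi\mapsto\la\psi,\,\cdot\,\ra$ from $X$ to the
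dual of $X_1$ has its kernel inside $HX$. Since $X_1$ is the kernel of $H|_X$,
the codimension of $HX$ in $X$ is $\dim X_1$. The map is therefore onto, and
no nonzero element of $X_1$ is orthogonal to $X$. Finally, $H$ is symmetric
and nilpotent on $X$. So $X\cap X^\perp$ is invariant under $H$, and if it were
nontrivial it would contain a nonzero element of $X_1$.
\end{proof}

The projection $P_0(H)$ is symmetric by construction, and the Riesz
projections are symmetric because the resolvent is. The ranges belonging to
distinct eigenvalues $z,z'$ are orthogonal, since $H-z$ is symmetric,
nilpotent on one range, and invertible on the other.

We show in Section~\ref{sec:proof} that there are only finitely many
eigenvalues. It will then follow that $P$ is a symmetric projection with
finite-dimensional range $Y\subset D(H)\cap L^1\cap L^\infty$ and kernel
$Y^\perp$. Explicitly,
\begin{equation} \label{eq:P}
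Pf=\sum_m\la f,\psi_m'\ra\psi_m
\end{equation}
for a pair of dual bases $\{\psi_m\}$, $\{\psi_m'\}$ of $Y$, and this formula
defines $P$ on $L^1$ as well. The resolvent preserves $Y$, hence $Y^\perp$ by
symmetry, so it commutes with $P$.

\section{Bounded Solutions of the Wave Equation} \label{sec:wave}

For functions on $\Omega$ define the retarded potential
\begin{equation*}
\G F(s,x)=\int_{\R^3}\frac{F(s-|x-y|,y)}{4\pi|x-y|}\,dy,
\end{equation*}
and set $Au=\G(Vu)$. The equation $u+Au=0$ is the integral form of
$(\partial_s^2+H)u=0$ with no incoming radiation. We use only the following
immediate properties:
\begin{gather}
\G(e^{\kappa s}F(x))=e^{\kappa s}G_\kappa F(x)\qquad(\re\kappa\ge0),
\label{eq:exponential}\\
|Au(s,x)|\le\|u\|_\infty\,(G_0|V|)(x),\qquad\text{where }G_0|V|\in C_0 .
\label{eq:decay}
\end{gather}
The operator $A$ acts on the space $C_b(\Omega)$ of bounded continuous
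functions, with norm at most $C\|V\|_{\Lo}$. (Continuity of $Au$ is clear for
$V\in C_c$ and follows in general by approximation.) It commutes with the
translations $\tau_hu(s,x)=u(s-h,x)$, $h\ge0$, which are contractions of
$C_b(\Omega)$.

\begin{lemma} \label{lem:equicontinuity}
The functions $A^2u$, with $u\in C_b(\Omega)$ and $\|u\|_\infty\le1$, are
uniformly equicontinuous on $\Omega$.
\end{lemma}

\begin{proof}
The operator $A^2$ depends continuously in norm on $V\in\Lo$, so we may assume
$V\in C_c$. By definition,
\begin{equation*}
A^2u(s,x)=\iint\frac{V(z)V(y)\,u(s-|x-z|-|z-y|,\,y)}
{16\pi^2|x-z|\,|z-y|}\,dz\,dy .
\end{equation*}
For $y\ne x$ describe $z$ in spheroidal coordinates with foci $x$ and $y$:
\begin{equation*}
z=z_{x,y}(\rho,\omega)=\tfrac12\Big(x+y+\rho\,\omega_\parallel
+\sqrt{\rho^2-|x-y|^2}\;\omega_\perp\Big),\qquad\rho>|x-y|,\ \omega\in S^2 .
\end{equation*}
Here $\omega_\parallel$ and $\omega_\perp$ are the components of $\omega$
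parallel and perpendicular to $x-y$. In these coordinates
$|x-z|+|z-y|=\rho$ and $dz=\frac12|x-z|\,|z-y|\,d\rho\,d\omega$. The singular
factors cancel, leaving
\begin{gather*}
A^2u(s,x)=\int_\Omega k_x(s-s',y)\,u(s',y)\,ds'\,dy,\\
k_x(\rho,y)=\frac{V(y)}{32\pi^2}\,{\mathbf 1}_{\{\rho>|x-y|\}}
\int_{S^2}V(z_{x,y}(\rho,\omega))\,d\omega .
\end{gather*}
As $x$ ranges over a bounded set, the functions $k_x$ are uniformly bounded
and supported in a fixed compact subset of $\R^4$. Also $k_x(\rho,y)$ is
continuous in $x$ wherever $x\ne y$ and $|x-y|\ne\rho$. By dominated
convergence, $x\mapsto k_x$ is continuous from $\R^3$ to $L^1(\R^4)$. It
vanishes at infinity, because $\|k_x\|_1\le G_0(|V|G_0|V|)(x)$. This map is
therefore uniformly continuous and has precompact range. Translation is
uniformly continuous on precompact subsets of $L^1$, and the lemma follows.
\end{proof}

For a subspace $Z\subset L^1(\R^3)$, write $u\perp Z$ if
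$\la u(s,\cdot),\psi\ra=0$ for all $s\le0$ and $\psi\in Z$. Define
\begin{equation*}
\E(Z)=\{u\in C_b(\Omega):u+Au=0,\ u\perp Z\}.
\end{equation*}
This is a closed subspace of $C_b(\Omega)$, invariant under each $\tau_h$.

\begin{lemma} \label{lem:limit}
Let $u_n\in C_b(\Omega)$ satisfy $u_n\perp Z$, $\|u_n\|_\infty=1$, and
$\|u_n+Au_n\|_\infty\to0$. Then there are $h_n\ge0$ such that a subsequence of
$\tau_{h_n}u_n$ converges locally uniformly to a nonzero element of $\E(Z)$.
\end{lemma}

\begin{proof}
The difference $u_n-A^2u_n=(I-A)(I+A)u_n$ tends to zero uniformly.
By~\eqref{eq:decay} there is a closed ball $B$ such that, for all large $n$,
$|u_n(s,x)|\le\frac12$ whenever $x\notin B$. For those $n$ we can choose
$h_n\ge0$ with $\max_B|u_n(-h_n,\cdot)|\ge\frac12$.

By Lemma~\ref{lem:equicontinuity} and the Arzel\`a--Ascoli theorem, a
subsequence of $A^2\tau_{h_n}u_n$ converges locally uniformly to some
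$u\in C_b(\Omega)$. The same subsequence of $\tau_{h_n}u_n$ converges to $u$,
so $\max_B|u(0,\cdot)|\ge\frac12$. Dominated convergence gives $u+Au=0$.
Since $Z\subset L^1$, it also gives $u\perp Z$.
\end{proof}

\begin{lemma} \label{lem:modes}
There is a bounded operator $D$ on $\E(Z)$ such that $\tau_h=e^{-hD}$.
Its spectrum lies in $\{\re\kappa\ge0\}$. If $\kappa$ is a boundary point of
the spectrum, then $N_\kappa$ contains a nonzero function orthogonal to $Z$.
\end{lemma}

\begin{proof}
On $\E(Z)$ we have $u=A^2u$, so Lemma~\ref{lem:equicontinuity} shows that
$\tau_h\to I$ in operator norm as $h\to0$. A norm-continuous semigroup has a
bounded generator, which we call $-D$. The location of the spectrum follows
from $\|e^{-hD}\|\le1$.

A boundary point $\kappa$ of the spectrum is an approximate eigenvalue. Thus
there are unit vectors $u_n\in\E(Z)$ with $(D-\kappa)u_n\to0$, and consequently
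\begin{equation*}
\|\tau_hu_n-e^{-h\kappa}u_n\|_\infty\to0\qquad\text{for each }h\ge0 .
\end{equation*}
This remains true when $u_n$ is replaced by any translate $\tau_{h_n}u_n$.
The nonzero limit $u\in\E(Z)$ supplied by Lemma~\ref{lem:limit} therefore
satisfies $\tau_hu=e^{-h\kappa}u$ for all $h\ge0$. In other words
$u(s,x)=e^{\kappa s}\psi(x)$, where $\psi=u(0,\cdot)$ is nonzero and orthogonal
to $Z$. By~\eqref{eq:exponential}, $\psi\in N_\kappa$.
\end{proof}

\section{Proof of the Resolvent Formula} \label{sec:proof}

We apply Lemma~\ref{lem:modes} twice, first with $Z=X$ and then with $Z=Y$.

\begin{proposition} \label{prop:finite}
$H$ has finitely many eigenvalues.
\end{proposition}

\begin{proof}
Consider $D$ on $\E(X)$. A point $\kappa\in i\R$ of its spectrum would be a
boundary point, so $N_\kappa$ would contain a nonzero function orthogonal to
$X$. Proposition~\ref{prop:kernel} and Lemma~\ref{lem:duality} exclude this.
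The spectrum of $D$ is thus a compact subset of $\{\re\kappa>0\}$.

If $\psi$ is an eigenfunction of $H$ with eigenvalue $-\kappa^2$,
$\re\kappa>0$, then $\psi\in N_\kappa$ and $\psi\perp X$. Hence
$e^{\kappa s}\psi$ lies in $\E(X)$, and it is an eigenvector of $D$ with
eigenvalue $\kappa$. In view of (F3), all nonzero eigenvalues of $H$ lie in a
compact subset of $\Compl\setminus[0,\infty)$. By (F1) they are finite in
number.
\end{proof}

Together with Section~\ref{sec:duality}, this establishes the assertions about
$P$ and $Y$ in Theorem~\ref{thm:goal}.

\begin{proposition} \label{prop:apriori}
Every $u\in C_b(\Omega)$ with $u\perp Y$ satisfies
$\|u\|_\infty\les\|u+Au\|_\infty$.
\end{proposition}

\begin{proof}
Otherwise $\E(Y)\ne\{0\}$, by Lemma~\ref{lem:limit}. The spectrum of $D$ on
$\E(Y)$ is then compact and nonempty, so it has a boundary point $\kappa$.
Lemma~\ref{lem:modes} provides a nonzero $\psi\in N_\kappa$ orthogonal to $Y$.
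But $N_\kappa\subset Y$ by Proposition~\ref{prop:kernel}, and
$Y\cap Y^\perp=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goal}]
It remains to construct $\mu_f$, which we do by duality. Consider a finite sum
\begin{equation*}
w(s,x)=\sum_je^{\kappa_js}w_j(x),\qquad\kappa_j\text{ regular},\quad
w_j\in C_c .
\end{equation*}
The functions $F_j=Q(Vw_j)$ belong to $L^1\cap\Lo\subset W^{-1,2}$ and are
orthogonal to $Y$. Set
\begin{equation*}
\phi_j=R_{\kappa_j}F_j,\qquad u(s,x)=\sum_je^{\kappa_js}\phi_j(x).
\end{equation*}
Each $\phi_j$ is orthogonal to $Y$, since $R_{\kappa_j}$ is symmetric and
preserves $Y$. By Corollary~\ref{cor:regularity}, $\phi_j\in C_0$ and
$\phi_j+G_{\kappa_j}V\phi_j=G_{\kappa_j}F_j$. So $u\in C_b(\Omega)$,
$u\perp Y$, and by~\eqref{eq:exponential}
\begin{equation*}
u+Au=\G(QVw).
\end{equation*}
From~\eqref{eq:P} we obtain the pointwise bound
\begin{equation*}
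|QVw(s,x)|\le\|w\|_\infty\Big(|V(x)|+\sum_m\|V\psi_m'\|_1\,|\psi_m(x)|\Big).
\end{equation*}
The expression in parentheses is a fixed element of $\Lo$, which $G_0$ maps to
a bounded function. Thus $\|u+Au\|_\infty\les\|w\|_\infty$, and
Proposition~\ref{prop:apriori} gives $\|u\|_\infty\les\|w\|_\infty$.

Now let $f\in L^1\cap L^2$ be orthogonal to $Y$. Then $R_{\kappa_j}f$ is
orthogonal to $Y$ as well, so
$\la Vw_j,R_{\kappa_j}f\ra=\la F_j,R_{\kappa_j}f\ra=\la\phi_j,f\ra$. Therefore
\begin{equation*}
\Big|\sum_j\la w_j,\,f-VR_{\kappa_j}f\ra\Big|
=\big|\la w(0,\cdot)-u(0,\cdot),\,f\ra\big|\les\|w\|_\infty\|f\|_1 .
\end{equation*}
This inequality shows that the sum on the left depends only on the function
$w$, and defines a linear functional of norm $\les\|f\|_1$ on a subspace of
$C_0(\Omega)$. By the Hahn--Banach and Riesz theorems it is given by a measure
$\mu_f$ on $\Omega$ with $\|\mu_f\|\les\|f\|_1$. Taking sums with a single term
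gives~\eqref{eq:goal} for test functions in $C_c$. Both sides
of~\eqref{eq:goal} are integrals against finite measures on $\R^3$, so the
identity extends to all bounded Borel functions.
\end{proof}

\begin{remark}
The measure $\mu_f$ depends only on $f$, so~\eqref{eq:propagator} represents
the evolution at all times as a fixed superposition of free kernels, with the
distance $|x-y|$ lengthened by two delays $-s$ and $-s'$. For $V=0$ one can
take $\mu_f=\delta_0(s)f(x)\,dx$. The proof gives no explicit bound for
$\|\mu_f\|$, because Proposition~\ref{prop:apriori} is obtained by
contradiction.
\end{remark}

\end{document}
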